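\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\fB}{\mathfrak B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bary}{Bar}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\bfseries Morse theory for Liouville systems\\ with arbitrary symmetric coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a Morse theory for mean field Liouville systems on a closed
surface. The coupling matrix is any real symmetric matrix. It may be
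indefinite or singular, and its entries may have both signs.

First, we identify the homology of the very low sublevels of the free energy
with that of a space of weighted nested discs labelled by supercritical mass
vectors. Second, we prove the corresponding Morse inequalities for almost
every parameter on each ray, without assuming a priori estimates. Finally,
under the hypotheses of Lin and Zhang, we reduce the model to the classical
barycenter space. For nondegenerate systems in this class the number of
solutions grows faster than any power of the masses, even on the sphere,
where the Leray--Schauder degree is eventually zero.
\end{abstract}

\noindent\textbf{Keywords.} Liouville systems; Toda systems; Morse
inequalities; barycenter spaces.

\noindent\textbf{2020 Mathematics Subject Classification.} 35J50, 35J61, 58E05.

\section{Introduction}

Let $(M,g)$ be a closed connected surface of unit area. We are concerned with
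the mean zero solutions of
\begin{equation}\label{eq:system}
-\Delta_g u_i=\sum_{j=1}^n a_{ij}\rho_j
\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}\,dV_g}-1\right),
\qquad i=1,\dots,n.
\end{equation}
Here $\rho_i>0$, and the weights $h_i\in C^3(M)$ are positive with integral
one. Our only standing assumption is that $A=(a_{ij})\neq0$ is real and
symmetric. Existing work mostly concerns Cartan matrices, or matrices for which
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is irreducible and invertible, with nonnegative entries;
\item $A^{-1}$ has nonpositive diagonal entries, nonnegative off-diagonal
entries, and nonnegative row sums.
\end{enumerate}

For a single equation the variational picture is well understood. The very low
sublevels of the energy are described by the space $\Bary_N(M)$ of probability
measures with at most $N$ atoms, which goes back to Bahri and Coron \cite{BC}.
Existence, the degree formula, and Morse inequalities all follow from this
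description \cite{DM,Dj,Mal,DeM}, and it is also used at resonance \cite{ABL}.

Much less is available for systems. Under (H1)--(H2), Lin and Zhang \cite{LZ}
proved a priori estimates on compact subsets of the chambers
\[
O_{N+1}:=\Big\{\rho:\ 8\pi N<\frac{\rho^\top A\rho}{\sum_i\rho_i}<8\pi(N+1)\Big\},
\]
and showed that the degree there is $\binom{N-\chi(M)}{N}$. Ahmedou, Fey, Hu,
and Zhang \cite{AFHZ1,AFHZ2} study critical points at infinity on the upper
wall $\Gamma_{N+1}$ of this chamber. The usual functional is strongly
indefinite in their setting. For the $SU(3)$ Toda system, the degree was
recently computed in \cite{LLWYZ}. Its low sublevels were analyzed by
Malchiodi and Ruiz \cite{MR} and by Jevnikar, Kallel, and Malchiodi \cite{JKM}
when one parameter is below $8\pi$, and part of their homology was detected in
positive genus in \cite{BJMR}. These works show that the join of the
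barycenter spaces of the components is not the right model, because bubbles of
different components interact.

We give one model for all matrices, masses, and closed surfaces. We use the
free energy of \cite{CSW,SW}, whose critical points have finite index for
every $A$. Put $s:=\rho/2\pi$ and
\[
\cD:=\Big\{\mu\in L^2(M)^n:\ \mu_i\ge0,\ \int_M\mu_i\,dV_g=s_i\Big\}.
\]
Densities are identified with measures. Let $G$ be the mean zero Green
operator of $-\Delta_g$, and set
\[
E(\mu):=2\sum_i\int_M\mu_i\log\frac{\mu_i}{s_ih_i}\,dV_g\ge0,\qquad
W(\mu):=2\pi\sum_{i,j}a_{ij}\int_M\mu_i\,G\mu_j\,dV_g .
\]
For $T>0$, define
\[
\Psi_T:=TE-W,\qquad L_T^a:=\{\mu\in\cD:\Psi_T(\mu)<a\}.
\]
The critical points of $\Psi_T$ are the densities
$\mu_i=s_ih_ie^{u_i}/\int h_ie^{u_i}$ of the solutions with parameter
$\rho/T$. The \emph{index} of a solution is the number of negative directions
of $\Psi_T''(\mu)$. The kernel of this form corresponds to that of the
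linearized system, and the solution is \emph{nondegenerate} if it is trivial.
When $A$ is positive definite, $L_1^a$ is homotopy equivalent to a sublevel of
the usual functional; see Lemma~\ref{lem:reduction}.

Inequalities between vectors are componentwise. For $\sigma\ge0$, write
$|\sigma|:=\sum_i\sigma_i$ and
\[
\Lambda_T(\sigma):=4T|\sigma|-\sigma^\top A\sigma,\qquad
S_T:=\{\sigma\ge0:\Lambda_T(\sigma)<0\},\qquad S:=S_1 .
\]
The vectors in $S$ are called \emph{supercritical}. Fix a metric $g_0$ of
constant curvature on $M$, and a number $r_0>0$ such that $10^4r_0$ is below
its convexity radius. Distances and balls refer to $g_0$. A \emph{disc} is a
closed ball of radius less than $r_0$.

\begin{definition}\label{def:model}
A finite family of discs $D$ with labels $\sigma_D\in S$ is \emph{admissible}
if the following conditions hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The boundary circles are pairwise disjoint.
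\item Each $\sigma_D$ is at least the sum of the labels of the maximal discs
strictly contained in $D$.
\item The labels of the maximal discs have sum at most $s$.
\end{enumerate}
The space $\fB_\rho(M)$ of \emph{nested barycenters} consists of the formal
convex combinations $\sum_D t_D[D,\sigma_D]$ over admissible families.
\end{definition}

Discs of weight zero are omitted. The topology is specified in
Subsection~\ref{sec:topology}. The space does not involve $g$ or the weights
$h_i$. For the $SU(3)$ matrix, for example, a disc with label near $(2,0)$ may
lie inside a disc with label near $(2,4)$, but not inside one with label near
$(0,2)$. The first configuration is a bubble tower. The exclusion of the
second reflects the repulsion found in \cite{MR}.

\begin{definition}
The parameter $\rho$ is \emph{compact from below} if, for some $T_2>1$, the
solutions with parameters $\rho/T$, $1\le T\le T_2$, are uniformly bounded.
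\end{definition}

Our main result computes the homology of the low sublevels. We use the
convention that the empty set has reduced homology of rank one in degree $-1$.

\begin{theorem}\label{thm:model}
For every symmetric $A$, every $\rho$, and any coefficients,
\begin{equation}\label{eq:limit}
\tH_*(\fB_\rho(M))\cong
\varinjlim_{T\downarrow1}\ \varprojlim_{a\to-\infty}\tH_*(L_T^a).
\end{equation}
If $\rho$ is compact from below, then $\tH_*(L_1^a)\cong\tH_*(\fB_\rho(M))$
for all sufficiently negative $a$.
\end{theorem}

The second statement applies, in particular, to the $SU(3)$ Toda system
whenever $\rho_1,\rho_2\notin4\pi\mathbb N$, by the estimates of \cite{LWYZ}.
The Morse inequalities need no compactness for almost every parameter.

\begin{theorem}\label{thm:morse}
Fix $A$, $\rho$, the weights, and a field $\mathbb F=\mathbb Q$ or
$\mathbb F_p$. For almost every $T>0$ the following holds. If all solutions
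with parameter $\rho/T$ are nondegenerate, then for every $j\ge0$,
\begin{equation}\label{eq:morse}
\#\{\text{solutions of index }j\}\ \ge\
\dim\tH_{j-1}(\fB_{\rho/T}(M);\mathbb F).
\end{equation}
The same statement holds at $T=1$ if $\rho$ is compact from below.
\end{theorem}

Nondegeneracy is a generic condition on the weights, by the usual Sard--Smale
argument; compare \cite{DeM}. Theorem~\ref{thm:morse} also gives existence
when the right side of \eqref{eq:morse} is positive, since the hypothesis is
vacuous in the absence of solutions.

We next compare the model with classical barycenters. Let $N(\rho)$ be the
largest number of supercritical vectors, with repetitions allowed, whose sum
is at most $s$. If $N(\rho)=0$, then $\fB_\rho(M)=\Bary_0(M)=\varnothing$.

\begin{theorem}\label{thm:bar}
Let $N=N(\rho)\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $N\sigma\le s$ for some $\sigma\in S$, then $\tH_*(\Bary_N(M))$ is a
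direct summand of $\tH_*(\fB_\rho(M))$.
\item If $x^\top Ax\le0$ whenever $\sum_ix_i=0$, then $\fB_\rho(M)$ has the
weak homotopy type of $\Bary_N(M)$.
\end{enumerate}
\end{theorem}

For every $A$ with $S\ne\varnothing$ and every $N\ge1$, part (i) applies on a
nonempty open set of parameters. Indeed, put $c=\inf_S|\sigma|$, choose
$\sigma\in S$ with $N|\sigma|<(N+1)c$, and take $s>N\sigma$ with $|s|<(N+1)c$.
Part (ii) covers (H1)--(H2) and gives explicit bounds.

\begin{corollary}\label{cor:LZ}
Assume (H1)--(H2), and let $M$ be orientable of genus $\mathsf g$. Suppose
that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\rho\in O_{N+1}$.
\item $\rho\in\Gamma_{N+1}$, the reduced functional of \cite{AFHZ1} is Morse,
and the coefficient $\mathcal L_\infty$ of that paper is positive at every
balanced critical pair, if there are any.
\end{enumerate}
Then $L_1^a$ has the homology of $\Bary_N(M)$ for all sufficiently negative
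$a$. If the solutions are nondegenerate, the number of those of index $j$ is
at least the coefficient of $x^Nt^j$ in
\begin{equation}\label{eq:series}
\frac1{(1-xt^2)^{2\mathsf g}}\prod_{k\ge0}\frac1{1-x^{2^k}t^{2^{k+1}+1}} .
\end{equation}
\end{corollary}

At $t=-1$, the series \eqref{eq:series} becomes $(1-x)^{\chi(M)-1}$, the
generating function of the Lin--Zhang degrees. At $t=1$ its coefficients are
at least the numbers of partitions of $N$ into powers of two, whose logarithms
are asymptotic to $(\log N)^2/(2\log2)$ \cite{Mahler}. By contrast, the degree
is $1$ on the torus, and $0$ on the sphere for $N\ge2$.

We do not obtain a closed formula for the homology of $\fB_\rho(M)$ for
general $A$. In particular, we do not decide whether it is always nonzero on
the sphere. For each $A$ and $\rho$ this is now a purely topological question.

Some ingredients are adaptations of known ideas. Nested configurations are
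familiar from \cite{FM}. Proposition~\ref{prop:HLS} is an improved inequality
in the spirit of \cite{DM,MR,SW}. Section~\ref{sec:morse} builds on Lucia's
deformation lemma \cite{Lucia} and Struwe's monotonicity method \cite{Struwe}.
The comparison in Section~\ref{sec:bar} is a local-to-global argument of the
kind used for factorization homology \cite{Lurie}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces a Hilbert space reduction, the topology of
the model, and the contraction of discs. Section~\ref{sec:model} constructs
maps between the model and the low sublevels, and proves \eqref{eq:limit}.
Section~\ref{sec:morse} completes the proofs of Theorems~\ref{thm:model}
and~\ref{thm:morse}. Theorem~\ref{thm:bar} and Corollary~\ref{cor:LZ} are
proved in Section~\ref{sec:bar}. The appendix contains the energy estimate for
contractions.

\section{Preliminaries}\label{sec:prelim}

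Throughout, $T$ ranges in a compact subset of $(0,\infty)$. Thus
$|\sigma|\ge c_0$ on $S_T$ for some $c_0>0$. We write $m:=\sum_i\mu_i$ for the
total measure, and also for its density with respect to $dV_0:=dV_{g_0}$. Then
\begin{equation}\label{eq:basic}
E(\mu)=2\int m\log m\,dV_0+O(1),\qquad 2\pi G(x,y)=-\log d(x,y)+O(1).
\end{equation}
The first formula remains true with $\log^+$ in place of $\log$.

\subsection{Reduction to a Hilbert space}

Write $A=\alpha\alpha^\top-\beta\beta^\top$ with real $n\times n$ matrices.
Let $\cH$ be the space of mean zero elements of $H^1(M)^n$, with the Dirichlet
norm. Put $v(\mu):=2\pi G\alpha^\top\mu$ and
\begin{equation}\label{eq:F}
\begin{aligned}
F_T(\mu,v)&:=\Psi_T(\mu)+\frac1{2\pi}\|v-v(\mu)\|^2\\
&\phantom{:}=TE(\mu)+2\pi\int\beta^\top\mu\cdot G\beta^\top\mu
+\frac1{2\pi}\|v\|^2-2\int\mu\cdot\alpha v .
\end{aligned}
\end{equation}
This function is strictly convex in each variable separately. To minimize it
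in $\mu$, let $w\in\cH$ be the minimizer of the smooth, uniformly convex
functional
\[
\frac1{2\pi}\|w\|^2+2T\sum_is_i\log\int h_ie^{(\alpha v+\beta w)_i/T}.
\]
Let $\mu_{v,T}\in\cD$ have components proportional to
$h_ie^{(\alpha v+\beta w)_i/T}$. Then $w=-2\pi G\beta^\top\mu_{v,T}$, so
$\mu_{v,T}$ satisfies the Euler equation of $F_T(\cdot,v)$ and is its unique
minimizer. By the implicit function theorem and the Moser--Trudinger
inequality, $(v,T)\mapsto\mu_{v,T}$ is smooth into $L^2$ and bounded on
bounded sets. The function $I_T(v):=F_T(\mu_{v,T},v)$ is smooth, and
\begin{equation}\label{eq:grad}
\nabla I_T(v)=\frac1\pi\bigl(v-v(\mu_{v,T})\bigr),\qquad
\partial_TI_T(v)=E(\mu_{v,T}).
\end{equation}
Since $\mu\mapsto v(\mu)$ is compact on $L^2$, bounded Palais--Smale sequences
of $I_T$ are precompact.

Critical points of $I_T$ correspond bijectively to solutions with parameter
$\rho/T$, through $u=(2\pi/T)AG\mu_{v,T}$. The Hessians of $I_T$ and $\Psi_T$
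are the two Schur complements of the Hessian of $F_T$, whose diagonal blocks
are positive. They therefore have the same index and nullity.

We shall also use that a bound on $E(\mu)$ gives a bound on $\|v(\mu)\|$, and
hence an upper bound on $W(\mu)$. This follows from the Moser--Trudinger
inequality and
\[
\int\mu_i\varphi\le\int\mu_i\log\frac{\mu_i}{s_ih_i}+s_i\log\int h_ie^\varphi .
\]

\begin{lemma}\label{lem:reduction}
The map $\mu\mapsto v(\mu)$ is a homotopy equivalence $L_T^a\to\{I_T<a\}$,
compatible with the inclusions in $T$ and $a$.
\end{lemma}

\begin{proof}
We have $I_T(v(\mu))\le\Psi_T(\mu)$ and $\Psi_T(\mu_{v,T})\le I_T(v)$. By
separate convexity of $F_T$, the segment from $\mu$ to $\mu_{v(\mu),T}$ stays
in $L_T^a$, and the segment from $v$ to $v(\mu_{v,T})$ stays in $\{I_T<a\}$.
\end{proof}

If $A$ is positive definite, we may take $\beta=0$. Then $\pi I_1$ is the usual
functional of $u=\alpha v$.

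\subsection{Topology of the model and associated densities}\label{sec:topology}

Define $\fB_T$ as in Definition~\ref{def:model}, with $S_T$ in place of $S$.
Dividing the labels by $T$ identifies $\fB_T$ with $\fB_{\rho/T}(M)$.
Moreover, $\fB_T\subset\fB_{T'}$ for $T>T'$.

For $\delta>0$, consider the elements with at most $1/\delta$ discs, radii in
$[\delta,r_0-\delta]$, boundary circles at mutual distance at least $\delta$,
and labels satisfying $\Lambda_T\le-\delta$. They form a compact set for the
weak topology of probability measures on the space of labelled discs. We give
$\fB_T$ the direct limit topology as $\delta\to0$, and call a subset
\emph{bounded} if it lies in one of these sets.

Compact subsets are bounded, and therefore
\begin{equation}\label{eq:colim}
\tH_*(\fB_T)=\varinjlim_{T'\downarrow T}\tH_*(\fB_{T'}).
\end{equation}
A map from a metric space into $\fB_T$ is continuous if it is locally bounded
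and weakly continuous. This criterion applies to all maps and homotopies
below. Note that subfamilies of admissible families are admissible. Also, the
masses $\mu(D)$ of any $\mu\in\cD$ satisfy conditions (ii) and (iii).

The circles of an admissible family $\mathcal F$ cut $M$ into regions. Let
$\mu_{\mathcal F}\in\cD$ be constant on each region, with
$\mu_{\mathcal F}(D)=\sigma_D$ for all $D\in\mathcal F$. For
$b=\sum t_D[D,\sigma_D]$, put
\begin{equation}\label{eq:mub}
\begin{gathered}
\bar t:=\max_Dt_D,\qquad \mathcal F(\eta):=\{D:t_D>\eta\bar t\},\\
\mu_b:=4\int_{1/4}^{1/2}\mu_{\mathcal F(\eta)}\,d\eta,\qquad
\tau_D(b):=(t_D-\bar t/2)_+ .
\end{gathered}
\end{equation}
The map $b\mapsto\mu_b$ is continuous, and $\mu_b(D)=\sigma_D$ whenever
$\tau_D(b)>0$.

\subsection{Necks and contractions}

A pair $(x,r)$ with $r<r_0$ is an \emph{$\eps$-neck} of $\mu$ if
\[
m\bigl(B(x,100r)\setminus B(x,r/100)\bigr)<\eps<m\bigl(B(x,r/100)\bigr).
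\]
The annulus on the left is its \emph{collar}. A disc $B(c,r)$ with
$d(c,x)\le r/50$ is then called a \emph{neck disc}.

\begin{lemma}\label{lem:necks}
If $(x,r)$ and $(x',r')$ are $\eps$-necks of $\mu$ with $r'\le r$, then
$d(x,x')\le r/50$ or $d(x,x')\ge99r$. Consequently, neck discs $B(c,r)$ and
$B(c',r')$ with $r'\le r/2$ satisfy $d(c,c')\le r/20$ or $d(c,c')\ge98r$. In
both cases their boundaries are disjoint.
\end{lemma}

\begin{proof}
The ball $B(x',r'/100)$ has mass greater than $\eps$, so it is not contained
in the collar of $(x,r)$. The assertions follow from the triangle inequality.
\end{proof}

Put $r_j:=4^{-j}r_0$ for $j\ge1$. A finite family of neck discs of $\mu$ is
\emph{regular} if its radii belong to $\{r_j\}$, and distinct discs of the
same radius $r$ have centers at distance at least $98r$.

On a disc $D$, take the centered coordinate $z$ in which
$g_0=(1+k_0|z|^2/4)^{-2}|dz|^2$, where $k_0$ is the curvature. For $\tau\ge0$,
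let $\kappa_{D,\tau}$ be the map $z\mapsto e^{-\tau}z$ on $D$ and the identity
outside $D$. It is injective, and it maps discs contained in $D$ to discs.

Given a finite family of discs with disjoint boundaries and numbers
$\tau_D\ge0$, compose the maps $\kappa_{D,\tau_D}$, applying inner discs before
outer ones. Denote by $\mu^\tau\in\cD$ the push-forward of $\mu$ under this
composition. It depends continuously in $L^2$ on $\mu$, the discs, and $\tau$.

\begin{lemma}\label{lem:contract}
Write
\[
\Psi_T(\mu^\tau)=\Psi_T(\mu)+\sum_D\tau_D\Lambda_T(\mu(D))+\mathcal R .
\]
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $|\mathcal R|$ is bounded in terms of $\|\mu\|_{L^2}$ and the number of
discs, uniformly in $\tau$.
\item For a regular family of $\eps$-neck discs,
$|\mathcal R|\le C\eps E(\mu)+C$. Here $C$ is independent of $\eps\le1$, $\mu$,
$\tau$, and the family.
\end{enumerate}
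\end{lemma}

The proof is given in Appendix~\ref{app}.

\section{The homology of low sublevels}\label{sec:model}

\subsection{An improved inequality}

Low energy forces a neck around a nearly supercritical mass, whatever the
signs of the entries of $A$.

\begin{proposition}\label{prop:HLS}
Let $0<T_1<T$. For every sufficiently small $\eps>0$ there is $a_0$ such that
each $\mu\in L_T^{a_0}$ has an $\eps$-neck $(x,r_j)$ with
$\mu(B(x,r_j))\in S_{T_1}$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ has no such neck. We bound $\Psi_T(\mu)$ from below. Fix
small numbers $\theta,\eta>0$, and let $\eps\le\eta/8$. Constants denoted by
$C$ are independent of $\theta,\eta,\eps$, while those denoted by $C'$ may
depend on them. By \eqref{eq:basic},
\[
W(\mu)=\int_0^{r_1}Q_r\,\frac{dr}r+O(1),\qquad
Q_r:=\sum_{i,j}a_{ij}\,(\mu_i\otimes\mu_j)\{d(x,y)<r\}.
\]

\emph{Good scales.} Let $m_l(r)$ be the largest mass of a union of $l$ balls
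of radius $r$, with $m_0=0$. Call $r$ good if
\[
m_l(1000r)-m_l(r/1000)<\eps\qquad\text{for all }l\le2|s|/\eta+1 .
\]
Each $m_l$ is nondecreasing and bounded by $|s|$. Hence the other scales have
measure at most $C'$ for $dr/r$, and contribute at most $C'$ to $W$.

Let $r\le r_1$ be good, and let $l\ge0$ be the least integer with
$m_{l+1}(r)-m_l(r)<\eta/2$. Choose balls $B_k=B(x_k,r/1000)$, $k\le l$,
realizing $m_l(r/1000)$. They have four properties.
\begin{enumerate}[label=(\alph*)]
\item The set $Z:=\bigcup_kB(x_k,1000r)\setminus\bigcup_kB_k$ has mass less
than $\eps$.
\item The centers are more than $999r$ apart. Otherwise
$m_{l-1}(1000r)\ge m_l(r/1000)$, which gives $m_l(r)-m_{l-1}(r)<2\eps$ and
contradicts the minimality of $l$.
\item Each $B_k$ has mass at least $m_l(r/1000)-m_{l-1}(r)\ge\eta/4$.
\item A ball of radius $r$ that misses every $B_k$ has mass at most
$m_{l+1}(r)-m_l(r/1000)<\eta$.
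\end{enumerate}
Choose $r_j\in(r/4,r]$. By (a)--(c), each $(x_k,r_j)$ is an $\eps$-neck. Our
assumption therefore gives, for $\sigma_k:=\mu(B_k)$,
\[
\sigma_k^\top A\sigma_k\le4T_1|\sigma_k|+C\eps .
\]

Consider a pair $(x,y)$ with $d(x,y)<r$. Either both points lie in one $B_k$,
or one of them lies in $Z$, or both lie outside $\bigcup_kB(x_k,1000r)$. In
the last case, (d) shows that the pair belongs to
\[
Y:=\{(x,y):m(B(y,d(x,y)))<\eta\}.
\]
Put $H_r:=\{x:m(B(x,r))\ge\eta/4\}$, which contains every $B_k$. Using (c) to
absorb the errors of order $\eps$, we obtain
\begin{equation}\label{eq:Qr}
Q_r\le\Bigl(4T_1+\frac{C\eps}\eta\Bigr)m(H_r)
+C\,(m\otimes m)\bigl(Y\cap\{d<r\}\bigr).
\end{equation}

\emph{Integration in the scale.} For fixed $y$, the set $\{x:(x,y)\in Y\}$ has
mass at most $\eta$. Young's inequality gives
\begin{equation}\label{eq:young}
m(y)\log^+\frac{r_0}{d(x,y)}\le m(y)\log^+m(y)+\frac{r_0}{d(x,y)} .
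\end{equation}
Thus the last term of \eqref{eq:Qr} has integral at most $C\eta E(\mu)+C'$.

Next set $f(x):=\int_0^{r_1}\mathbf 1_{H_r}(x)\,dr/r$. The sets $H_r$ increase
with $r$, and they have area at most $C'r^2$ by Fubini's theorem. Hence
$\{f>t\}$ has area at most $C'e^{-2t}$, and
$\int e^{(2-\theta)f}\,dV_0\le C'$. By Jensen's inequality,
\[
(2-\theta)\int_0^{r_1}m(H_r)\,\frac{dr}r=(2-\theta)\int f\,dm
\le\frac12E(\mu)+C' .
\]
Altogether,
\[
W(\mu)\le\Bigl(\frac{4T_1+C\eps/\eta}{4-2\theta}+C\eta\Bigr)E(\mu)+C' .
\]
Choose $\theta$, $\eta$, and then $\eps$ so small that the coefficient is at
most $T$. Then $\Psi_T(\mu)\ge-C'$.
\end{proof}

\subsection{Maps between the model and the sublevels}

With the notation of \eqref{eq:mub}, define
\[
\Theta_R:\fB_T\to\cD,\qquad \Theta_R(b):=(\mu_b)^{R\tau(b)},\qquad R\ge0 .
\]
On a compact set $K\subset\fB_T$, Lemma~\ref{lem:contract}(i) gives
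\begin{equation}\label{eq:test}
\Psi_T(\Theta_R(b))\le C_K-c_KR,\qquad c_K>0 .
\end{equation}
For large $R$ the maps $\Theta_R|_K$ thus take values in any given $L_T^a$,
and are homotopic there. They induce homomorphisms
\[
\Theta_*:\tH_*(\fB_T)\to\varprojlim_a\tH_*(L_T^a),
\]
compatible with changes of $T$.

\begin{proposition}\label{prop:maps}
Let $T>T'>0$. There are constants $a_0,C$ and a continuous map
$\Phi:L_T^{a_0}\to\fB_{T'}$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $K\subset\fB_T$ is compact and $R$ is large, then
$\Phi\circ\Theta_R|_K$ is homotopic to the inclusion $K\subset\fB_{T'}$.
\item If $a\le a_0$, $K\subset L_T^a$ is compact, and $R$ is large, then
$\Theta_R\circ\Phi|_K$ is homotopic to the inclusion $K\subset L_{T'}^{a+C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Take $T_1=(T+T')/2$, a small $\eps<c_0/2$, and $a_0$ from
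Proposition~\ref{prop:HLS}. For $\mu\in L_T^{a_0}$, set
\[
w_j(x):=\Bigl(\eps-m\bigl(B(x,100r_j)\setminus B(x,r_j/100)\bigr)\Bigr)_+
\Bigl(-\Lambda_{T_1}\bigl(\mu(B(x,r_j))\bigr)\Bigr)_+ .
\]
These functions are continuous in $(x,\mu)$, and they do not all vanish. If
$w_j(x)>0$, then $(x,r_j)$ is an $\eps$-neck. By Lemma~\ref{lem:necks}, the
set $\{w_j>0\}$ is a finite union of clusters of diameter at most $r_j/50$,
at mutual distance at least $99r_j$.

For $x$ in a cluster, let $c_j(x)$ be the Riemannian center of mass of
$w_j\,dV_0$ restricted to that cluster. It lies within $r_j/50$ of $x$. The
discs $D_j(x):=B(c_j(x),r_j)$ form a regular family. Moreover,
$\mu(D_j(x))$ differs from $\mu(B(x,r_j))$ by at most $\eps$. Since
$|\sigma|\ge c_0$ on $S_{T_1}$, these labels lie in a fixed compact subset of
$S_{T'}$ when $\eps$ is small. Define
\[
\Phi(\mu):=\frac{\sum_j\int w_j(x)\,[D_j(x),\mu(D_j(x))]\,dV_0(x)}
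{\sum_j\int w_j\,dV_0}\ \in\fB_{T'} .
\]
On an $L^2$-bounded set, only finitely many $j$ occur, so $\Phi$ is locally
bounded. It is weakly continuous because $c_j(x)$ is continuous in $(x,\mu)$
wherever $w_j(x)>0$.

\emph{Proof of} (ii). For $\mu\in K$, put $b=\Phi(\mu)$ and $\tau=\tau(b)$.
First follow the path $\mu^{\lambda\tau}$, $0\le\lambda\le R$. All labels
satisfy $\Lambda_{T'}<0$. We may assume that $C\eps\le T-T'$ in
Lemma~\ref{lem:contract}(ii). Then
\[
\Psi_{T'}(\mu^{\lambda\tau})\le\Psi_{T'}(\mu)+(T-T')E(\mu)+C=\Psi_T(\mu)+C .
\]
Next follow $((1-\lambda)\mu+\lambda\mu_b)^{R\tau}$, $0\le\lambda\le1$. The
densities $\mu$ and $\mu_b$ give the same mass to every disc with $\tau_D>0$.
By Lemma~\ref{lem:contract}(i), $\Psi_{T'}\le C_K-c_KR$ along this path. It
ends at $\Theta_R(\Phi(\mu))$.

\emph{Proof of} (i). Let $b\in K$ and $\nu:=\Theta_R(b)$. We deform $b$ to
$\Phi(\nu)$ in four steps.

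First, change the weights linearly to numbers proportional to
$(t_D-3\bar t/4)_+$. The remaining discs satisfy
$\tau_D(b)\ge\bar t/4\ge c_K$.

Second, move these discs with the contraction. Let $D^\lambda$ be the image of
$D$ under the maps $\kappa_{D',\lambda\tau_{D'}(b)}$, where $D'$ runs over the
discs of $b$ that strictly contain $D$. For $0\le\lambda\le R$, the sets
$D^\lambda$ are discs with disjoint boundaries and unchanged inclusion
relations. We keep their labels and weights.

At the end, $\nu(D^R)=\sigma_D$. Let $x_D$ be the image of the center of $D$,
and let $r_D$ be the radius of $D^R$. The composition defining $D^R$ is a
similarity up to a distortion bounded in terms of $K$. Hence
$B(x_D,r_D/C_K)\subset D^R$, and the annulus
\[
B(x_D,r_D/C_K)\setminus B\bigl(x_D,C_Ke^{-R\tau_D}r_D\bigr)
\]
carries no $\nu$-mass and meets no circle of the family. These annuli are
pairwise disjoint.

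Third, put $\varrho_D:=e^{-R\tau_D/2}r_D$. Take the two consecutive radii in
$\{r_j/2\}$ between which $\varrho_D$ lies. Transfer the weight of $D^R$
linearly to the two discs with these radii and center $x_D$, both labelled
$\sigma_D$. Divide the weight between them by linear interpolation in
$\varrho_D$, so that the result is continuous. For large $R$ the new circles
and their collars lie in the empty annulus. The family therefore stays
admissible.

We have now reached a combination of $\eps$-neck discs of $\nu$, labelled by
their $\nu$-masses, with radii in $\{r_j/2\}$. The discs of $\Phi(\nu)$ are of
the same kind, with radii in $\{r_j\}$. By Lemma~\ref{lem:necks}, the union of
the two families is admissible. The fourth step is the linear homotopy to
$\Phi(\nu)$.
\end{proof}

\subsection{The limit formula}

\begin{proof}[Proof of \eqref{eq:limit}]
In view of \eqref{eq:colim}, we show that $\Theta_*$ becomes bijective in the
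limit $T\downarrow1$. Let $1<T'<T$. If $z\in\tH_*(\fB_T)$ and $\Theta_*z=0$,
then $z$ vanishes in $\fB_{T'}$ by Proposition~\ref{prop:maps}(i). This proves
injectivity.

Let $x=(x_a)\in\varprojlim_a\tH_*(L_T^a)$. The class
$z:=\Phi_*x_a\in\tH_*(\fB_{T'})$ is independent of $a\le a_0$. By
Proposition~\ref{prop:maps}(ii), $\Theta_*z$ and $x$ have the same image in
$\tH_*(L_{T'}^{a+C})$ for every such $a$. This proves surjectivity.
\end{proof}

\section{Deformations and Morse inequalities}\label{sec:morse}

\subsection{Parameters that are compact from below}

The following proposition and \eqref{eq:limit} complete the proof of
Theorem~\ref{thm:model}.

\begin{proposition}\label{prop:stable}
Suppose that the solutions with parameters $\rho/T$, $1\le T\le T_2$, are
uniformly bounded. There is $a_1$ such that all inclusions among the sets
$L_T^a$, with $1\le T<T_2$ and $a\le a_1$, induce isomorphisms in homology.
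\end{proposition}

\begin{proof}
We construct a map that decreases all the functions $\Psi_T$ at once. Given
$\mu$, put $v=v(\mu)$ and $\gamma(T):=\Psi_T(\mu)-I_T(v)\ge0$. Let $T_*$
minimize $\gamma$ on $[1,T_2]$, and set $P\mu:=\mu_{v,T_*}$. By
\eqref{eq:grad}, $\gamma'(T_*)=E(\mu)-E(P\mu)$. Thus, for $T\in[1,T_2]$,
\begin{equation}\label{eq:P}
F_T(P\mu,v)-\Psi_T(\mu)=-\gamma(T_*)-(T-T_*)\gamma'(T_*)\le-\gamma(T_*)\le0 .
\end{equation}
For $\nu\ne P\mu$ we have $F_{T_*}(\nu,v)-\Psi_{T_*}(\mu)>-\gamma(T_*)$. So
$P\mu$ is the unique minimizer of
$\nu\mapsto\max_T(F_T(\nu,v)-\Psi_T(\mu))$, and does not depend on the choice
of $T_*$. Compactness of $[1,T_2]$ then shows that $P$ is continuous.

By \eqref{eq:P} and convexity, $\Psi_T\le\Psi_T(\mu)$ on the segment from
$\mu$ to $P\mu$. By \eqref{eq:F},
\begin{equation}\label{eq:decrease}
\Psi_T(P\mu)\le\Psi_T(\mu)-\frac1{2\pi}\|v(P\mu)-v(\mu)\|^2,
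\qquad 1\le T\le T_2 .
\end{equation}

Choose $a_1$ and $b_1$ such that $\Psi_1>a_1$ and $\Psi_{T_2}<b_1$ at all the
solutions under consideration. Fix $T<T_2$ and $a\le a_1$. Suppose that an
orbit $\mu_k=P^k\mu$ never enters $L_T^a$. Then
\[
(T_2-T)E(\mu_k)=\Psi_{T_2}(\mu_k)-\Psi_T(\mu_k)\le\Psi_{T_2}(\mu)-a .
\]
Hence $v_k:=v(\mu_k)$ is bounded, and $v_{k+1}-v_k\to0$ by
\eqref{eq:decrease}. The densities $\mu_{k+1}=\mu_{v_k,T_k}$, where $T_k$ is
the corresponding value of $T_*$, are bounded in $L^2$. Thus $(v_k)$ is
precompact, and a subsequence of $(\mu_k)$ converges to a solution. In
particular, the orbit enters $O:=\{\Psi_{T_2}<b_1\}$, and it cannot start in
$L_T^{a_1}$.

The sets $L_T^a$ and $O$ are open and invariant under the homotopy from the
identity to $P$. Iterating a finite number of times on a compact set, we
obtain two conclusions:
\begin{itemize}[nosep]
\item the inclusion $L_T^a\subset L_T^{a_1}$ is a weak equivalence;
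\item $L_T^a\cup O$ is weakly contractible, since $\cD$ is convex.
\end{itemize}
Excision now gives natural isomorphisms
$H_j(O,O\cap L_T^a)\cong\tH_{j-1}(L_T^a)$.

Finally, let $T<T'<T_2$. The function $\Psi_{T'}$ is a convex combination of
$\Psi_T$ and $\Psi_{T_2}$. For $a'$ sufficiently negative, it follows that
\[
O\cap L_{T'}^{a'}\subset O\cap L_T^{a'}\subset O\cap L_{T'}^a\subset O\cap L_T^a .
\]
Both composites of two consecutive inclusions induce isomorphisms on the
homology of the pairs with $O$. Hence so does each inclusion.
\end{proof}

\subsection{A monotonicity argument with multiplicities}

Homology has coefficients in $\mathbb F$ in this subsection.

\begin{proposition}\label{prop:mono}
Let $T_0<T_1$. Suppose that a finite-dimensional subspace
$V\subset\tH_{j-1}(\fB_{T_1})$ injects into $\tH_{j-1}(\fB_{T_0})$. For almost
every $T\in(T_0,T_1)$, if all critical points of $I_T$ are nondegenerate, then
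at least $\dim V$ of them have index $j$.
\end{proposition}

\begin{proof}
It suffices to work on $[T',T_1]$ with $T'>T_0$ arbitrary. Let $a$ be the
level $a_0$ of Proposition~\ref{prop:maps} for the pair $T'>T_0$. Using
$\Theta_*$ and Lemma~\ref{lem:reduction}, represent $V$ by cycles in
$\{I_{T_1}<a\}$. For $c\ge a$, put
\[
V_T(c):=\ker\bigl(V\to\tH_{j-1}(\{I_T<c\})\bigr).
\]
Proposition~\ref{prop:maps}(i) gives $V_T(a)=0$, and $V_T(c)=V$ for large $c$.
The numbers
\[
c_l(T):=\inf\{c\ge a:\dim V_T(c)\ge l\},\qquad 1\le l\le\dim V,
\]
are finite and nondecreasing in $T$. Fix $T<T_1$ at which they are all
differentiable, and choose $k>\max_lc_l'(T)$.

Let $c$ be one of the values $c_l(T)$, and put
$V^+:=\bigcap_{c'>c}V_T(c')$. The number of indices $l$ with $c_l(T)=c$ is
$\dim V^+/V_T(c)$. We show that there are at least this many critical points
of index $j$ at level $c$. Summing over $c$ then proves the proposition.

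For small $\eta>0$, the space $V_{T+\eta}(c+k\eta)$ has dimension at least
$\dim V^+$, and it is contained in $V_T(c+k\eta)=V^+$. Thus every class of
$V^+$ vanishes in
\[
X_\eta:=\{I_{T+\eta}<c+k\eta\}\subset\{I_T<c+k\eta\}.
\]
If $v\in X_\eta$ and $I_T(v)\ge c$, then
\[
\eta E(\mu_{v,T+\eta})\le I_{T+\eta}(v)-I_T(v)<k\eta .
\]
This bounds the entropy. By \eqref{eq:F}, it follows that $\|v\|\le R$, with
$R$ independent of $\eta$.

There are finitely many critical points $p$ of $I_T$ at level $c$ with
$\|p\|\le R+1$. Choose disjoint open balls $N_p$ in Morse charts about them,
and $\delta<1$ such that $N_p$ contains the ball of radius $2\delta$ about
$p$. By the bounded Palais--Smale property, $\|\nabla I_T\|$ has a positive
lower bound at the points of norm at most $R+1$ that have level close to $c$
and distance at least $\delta$ from every $p$.

Follow the flow of $-\nabla I_T/(1+\|\nabla I_T\|)$ for time $\delta$. An
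orbit starting in $X_\eta\cap\{I_T\ge c\}$ either comes within $\delta$ of
some $p$ and ends in $N_p$, or loses a fixed amount of energy. For small
$\eta$, the flow therefore maps $X_\eta$ into
\[
X:=\{I_T<c\}\cup\bigcup_pN_p .
\]
It also preserves $\{I_T<c\}$. Consequently, $V^+/V_T(c)$ injects into the
kernel of $\tH_{j-1}(\{I_T<c\})\to\tH_{j-1}(X)$. This kernel is a quotient of
$H_j(X,\{I_T<c\})$. By excision and the Morse lemma, the dimension of the
latter space is the number of points $p$ of index $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
An open subset of a separable Hilbert space has countable homology over
$\mathbb F$. By \eqref{eq:colim} and Proposition~\ref{prop:maps}(i), each class
in $\tH_*(\fB_T)$ comes from one of countably many sets $L_{T''}^a$ through a
map $\Phi$. Hence $\tH_*(\fB_T)$ is countable.

Consider the countably many pairs $(T_1,V)$, with $T_1$ rational and
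$V\subset\tH_{j-1}(\fB_{T_1})$ finite-dimensional. Let $T_V$ be the infimum of
the values $T\le T_1$ for which $V$ injects into $\tH_{j-1}(\fB_T)$. Discard
all the numbers $T_V$, together with the null subsets of the intervals
$(T_V,T_1)$ given by Proposition~\ref{prop:mono}.

Let $T$ be a remaining value. By \eqref{eq:colim}, any finite-dimensional
subspace of $\tH_{j-1}(\fB_T)$ is the isomorphic image of some such $V$, with
$T_1>T$. Then $T_V<T$, and Proposition~\ref{prop:mono} gives \eqref{eq:morse}.

Suppose now that $\rho$ is compact from below and that its solutions are
nondegenerate. By compactness and the implicit function theorem, the solutions
at $\rho/T$, for $T>1$ close to $1$, are their continuations and have the same
indices. Any finite-dimensional subspace of $\tH_{j-1}(\fB_1)$ lifts to
$\fB_T$ for all these $T$ sufficiently close to $1$. The inequality for almost
every $T$ therefore implies the inequality at $T=1$.
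\end{proof}

\section{Comparison with classical barycenters}\label{sec:bar}

\subsection{Localization to unions of balls}

Let $\mathcal U$ be the poset of nonempty finite unions of open balls of
radius less than $r_0$ with disjoint closures. Write $\fB=\fB_\rho(M)$, and
let $\fB(U)$ consist of the elements whose discs lie in $U$.

Let $X_N:=M^{*N}/\mathfrak S_N$ be the symmetric join. Its elements are
unordered combinations $\sum_{k\le N}t_k[x_k]$, in which coincident points are
not merged. Define $X_N(U)$ in the same way as $\fB(U)$. Kallel and Karoui
\cite{KK} proved that $X_N\simeq\Bary_N(M)$.

We use two standard criteria.
\begin{itemize}
\item Let open sets $Y_U\subset Y$ depend monotonically on $U$ in a poset. If
$\{U:y\in Y_U\}$ has contractible nerve for every $y\in Y$, then
$\hocolim Y_U\to Y$ is a weak equivalence \cite[Theorem~A.3.1]{Lurie}.
\item A map is a weak equivalence if it is one over each member of an open
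cover of the target that is closed under nonempty finite intersections
\cite[Theorem~6]{McCord}.
\end{itemize}

\begin{lemma}\label{lem:local}
The maps $\hocolim_{\mathcal U}\fB(U)\to\fB$ and
$\hocolim_{\mathcal U}X_N(U)\to X_N$ are weak equivalences. The first
assertion remains true if the labels are restricted to a subset of $S$.
\end{lemma}

\begin{proof}
Let $\fB(U)^\sharp$ be the open set of elements whose discs of weight at least
$\bar t/2$ lie in $U$. Replace the weights by numbers proportional to
$(t_D-\lambda\bar t/2)_+$, for $0\le\lambda\le1$. This homotopy preserves
$\fB(U)^\sharp$ and $\fB(U)$, and it carries the first set into the second.
Hence $\fB(U)\subset\fB(U)^\sharp$ is a weak equivalence.

For fixed $b$, consider its maximal discs among those of weight at least
$\bar t/2$. Small open enlargements of their union lie below any two members
of $\{U:b\in\fB(U)^\sharp\}$. This poset is therefore cofiltered, and the
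first criterion applies. The same proof works for $X_N$ and for restricted
labels.
\end{proof}

Let $N=N(\rho)\ge1$, and let $\Delta_N(U)$ be the $(N-1)$-skeleton of the
simplex spanned by the components $U_l$ of $U$. Recording the total weight in
each component defines maps
\[
\fB(U)\longrightarrow\Delta_N(U)\longleftarrow X_N(U),
\]
natural in $U$. The first is well defined because no admissible family
contains $N+1$ disjoint discs.

\begin{lemma}\label{lem:convex}
Let $S'\subset S$ be convex and closed under addition. Suppose that
$N\sigma\le s$ for some $\sigma\in S'$, and let $\fB'\subset\fB$ consist of
the elements with labels in $S'$. Then $\fB'(U)\to\Delta_N(U)$ and
$X_N(U)\to\Delta_N(U)$ are weak equivalences.
\end{lemma}

\begin{proof}
We apply the second criterion to the open stars of the simplices. Let $J$ be a
set of components with $1\le|J|\le N$. We must show that the set $O_J$ of
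elements having positive weight in every $U_l$, $l\in J$, is weakly
contractible. It is nonempty by hypothesis.

Let $K\subset O_J\subset\fB'(U)$ be compact, and let $b\in K$. For $l\in J$,
denote by $\bar t_l$ the largest weight in $U_l$. Let $\sigma_l(\eta)$ be the
sum of the labels of the maximal discs among those in $U_l$ of weight greater
than $\eta\bar t_l$. Set
\[
\widehat\sigma_l(b):=4\int_{1/4}^{1/2}\sigma_l(\eta)\,d\eta .
\]
This is continuous in $b$ and belongs to $S'$. Moreover,
$\widehat\sigma_l\ge\sigma_l(1/2)$ and $\sum_{l\in J}\widehat\sigma_l\le s$.

First deform $b$ linearly so that each $U_l$, $l\in J$, has total weight
$1/|J|$, distributed in proportion to $(t_D-\bar t_l/2)_+$. By compactness,
the remaining discs in $U_l$ lie in the interior of a fixed disc
$C_l\subset U_l$. Adding the labelled discs $(C_l,\widehat\sigma_l)$ preserves
admissibility. We can therefore deform linearly to
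$|J|^{-1}\sum_{l\in J}[C_l,\widehat\sigma_l]$. The labels now range in the
convex set $\{(\sigma_l)\in(S')^J:\sum_l\sigma_l\le s\}$, which contracts to a
point.

For $X_N(U)$, remove the weights outside $J$ and move the points to the
centers of their balls. In each ball, list the weights in decreasing order and
transfer them linearly to the first. What remains is an open simplex.
\end{proof}

\subsection{Proofs of the explicit formulas}

\begin{proof}[Proof of Theorem~\ref{thm:bar}]
For any $S'$ as in Lemma~\ref{lem:convex}, the two preceding lemmas give weak
equivalences
\[
\fB'\simeq\hocolim_{\mathcal U}\Delta_N(U)\simeq X_N\simeq\Bary_N(M).
\]
The first factors through $\fB\simeq\hocolim\fB(U)$. For (i), take
$S'=\{x\sigma:x\ge1\}$, which is contained in $S$.

For (ii), put $q(\sigma):=\sigma^\top A\sigma/|\sigma|$. This function is
homogeneous of degree one and concave on the slice $|\sigma|=1$. It is
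therefore concave and superadditive on the orthant. Hence $S=\{q>4\}$ is
convex and closed under addition. Averaging $N$ supercritical vectors with sum
at most $s$ gives $\sigma\in S$ with $N\sigma\le s$. We may thus take $S'=S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LZ}]
By \cite[Lemma~3.1]{AFHZ1}, $A$ has exactly one positive eigenvalue and
$\mathbf 1^\top A^{-1}\mathbf 1>0$. The hyperplane $\sum_ix_i=0$ is the
$A$-orthogonal complement of $A^{-1}\mathbf 1$, so the form $A$ is negative on
it. Theorem~\ref{thm:bar}(ii) therefore applies. The function $q$ above is
nonnegative and superadditive, hence nondecreasing. Thus $N(\rho)$ is the
largest integer $k\ge0$ with $q(s)>4k$. This integer is $N$ on
$O_{N+1}\cup\Gamma_{N+1}$.

In case (i), $\rho$ is compact from below by \cite{LZ}. In case (ii), the
solutions at $\rho$ are bounded by \cite[Corollary~1.1]{AFHZ1}. Suppose that
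solutions at $\rho/T_k$ blow up as $T_k\downarrow1$. By
\cite[Theorem~1.2]{AFHZ1}, along a subsequence the defect
$\Lambda_1\bigl(s/((N+1)T_k)\bigr)$ is a positive multiple of
$-\mathcal L_\infty+o(1)$ at a balanced critical pair. The defect is positive,
which is a contradiction. So $\rho$ is compact from below in this case too,
and Theorems~\ref{thm:model} and~\ref{thm:morse} apply.

It remains to compute the Betti numbers modulo two. By \cite{KK}, the
suspension of $\Bary_N(M)$ is homotopy equivalent to the reduced symmetric
product
\[
\overline{SP}^N(\Sigma M)=SP^N(\Sigma M)/SP^{N-1}(\Sigma M).
\]
The series $\sum_{N,j}\dim\tH_j(\overline{SP}^NY;\mathbb F_2)\,x^Nt^j$ is
multiplicative under wedge sums of spaces $Y$. It equals $(1-xt^2)^{-1}$ for
$Y=S^2$, and $\prod_{k\ge0}(1-x^{2^k}t^{2^{k+1}+1})^{-1}$ for $Y=S^3$
\cite{Milgram}. Since $\Sigma M$ is homotopy equivalent to a wedge of
$2\mathsf g$ copies of $S^2$ and one copy of $S^3$, we obtain
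\eqref{eq:series}.
\end{proof}

\appendix
\section{The energy of a contraction}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
On a disc $D$ of radius $r_D$, the map $\kappa_{D,\tau}$ multiplies distances
by $e^{-\tau+O(r_D^2)}$ and areas by $e^{-2\tau+O(r_D^2)}$, uniformly in
$\tau$. The sum of $r_D^2$ along a chain of nested discs is bounded in both
cases of the lemma. In case (ii), this is because the radii in a chain are
distinct members of $\{r_j\}$. The composition is injective, so a change of
variables gives
\begin{equation}\label{eq:ent}
E(\mu^\tau)=E(\mu)+4\sum_D\tau_D|\mu(D)|+O(1).
\end{equation}

Say that a disc separates $x$ and $y$ if it contains exactly one of them. Each
separating disc lies inside every disc that contains both points. Let
$\tilde x,\tilde y$ be the images of $x,y$ after the contractions of the
separating discs, and put
\[
e(x,y):=\log\frac{d(x,y)}{d(\tilde x,\tilde y)} .
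\]
By \eqref{eq:basic},
\begin{equation}\label{eq:int}
W(\mu^\tau)=W(\mu)+\sum_D\tau_D\,\mu(D)^\top A\mu(D)
+O\Bigl(1+\iint|e|\,dm\,dm\Bigr).
\end{equation}
By \eqref{eq:ent} and \eqref{eq:int}, it suffices to estimate the last
integral.

If $x\in D=B(c,r)$ and $y\notin D$, then $\kappa=\kappa_{D,\tau}$ satisfies
\[
d(x,\kappa x)=d(c,x)-d(c,\kappa x)\le d(c,y)-d(c,\kappa x)\le d(y,\kappa x).
\]
Hence
\begin{equation}\label{eq:half}
d(\kappa x,y)\ge\tfrac12d(x,y).
\end{equation}
For a family of $k$ discs this gives
$2^{-k}d(x,y)\le d(\tilde x,\tilde y)\le\operatorname{diam}M$. Thus
$|e|\le C_k+|\log d(x,y)|$, which proves (i).

Now let the family be regular. If there is no separating disc, then $e=0$.
Suppose that both $x$ and $y$ lie in separating discs. By
Lemma~\ref{lem:necks} and regularity, the centers of the largest such discs
are at least $98$ times the larger radius apart. So $e=O(1)$.

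Otherwise we may assume that $\tilde y=y$. Let $D=B(c,r)$ be the largest
separating disc, which contains $x$. All smaller discs meeting $D$ lie in
$B(c,0.55r)$. If $x\in B(c,0.55r)$ or $y\notin B(c,2r)$, then both $d(x,y)$
and $d(\tilde x,y)$ are comparable to $d(c,y)$. Again $e=O(1)$.

In the remaining case both points lie in the annulus
\[
A_D:=B(c,2r)\setminus B(c,0.55r),
\]
and $D$ is the only separating disc. By \eqref{eq:half},
$\frac12d(x,y)\le d(\tilde x,y)\le3r$. Therefore
$|e|\le C+\log^+(r_0/d(x,y))$.

Each $A_D$ lies in a collar, so $m(A_D)<\eps$. These annuli are pairwise
disjoint by Lemma~\ref{lem:necks}, since distinct radii differ by a factor of
at least four. Using \eqref{eq:young}, we conclude that
\[
\iint|e|\,dm\,dm\le C+\sum_Dm(A_D)\Bigl(\int_{A_D}m\log^+m\,dV_0+C\Bigr)
\le C\eps E(\mu)+C .
\]
This proves (ii).
\end{proof}

\end{document}
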